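\documentclass[aps,prd,onecolumn,eqsecnum,amsmath,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb}
\newtheorem{dn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\DOS}{\Delta_{\rm OS}}

\begin{document}

\title{Sharp bounds on the delay between the photon surface and the event horizon in spherical collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a collapsing star the photon surface is born at the center before the event horizon. Cao and Song computed the delay $\Delta t$ between the two births for the homogeneous Oppenheimer-Snyder (OS) model. We prove that this model is extremal. Among Lema\^{\i}tre-Tolman-Bondi (LTB) dust balls with given mass and surface energy, with no shell crossing, and with a mean density that initially does not increase outward, the homogeneous ball is the unique one with the longest delay. In four dimensions this gives the optimal bound $\Delta t\le[2+\frac{3\sqrt6}{4}\arccos\frac13]M\approx4.26M$, which improves to $(9\sqrt6-8)M/6\approx2.34M$ if the surface is marginally bound or unbound. The comparison holds in every dimension $d\ge4$, provided that for $d\ge6$ the dust is nowhere expanding. The proof rests on a monotonicity formula for the frequency shift along outgoing light rays. We also show that $\Delta t<8.61M$ for contracting dust with an arbitrary density profile, obtain bounds for stars with pressure, and show that the mass gives no lower bound on the delay.
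\end{abstract}

\maketitle

\section{Introduction}

The image of a black hole~\cite{EHT} is shaped by light that passes close to its photon sphere, while the event horizon itself sends no signal. For a stationary black hole, one of these surfaces is good evidence for the other. During gravitational collapse they form at different times, and the value of the evidence depends on how far apart these times can be.

Claudel, Virbhadra and Ellis~\cite{CVE} introduced photon surfaces in general spacetimes. Cao and Song~\cite{CS} gave a quasi-local formulation in spherical symmetry and continued the Schwarzschild photon sphere into a collapsing dust ball. For the Oppenheimer-Snyder (OS) model~\cite{OS} they calculated the time $\Delta t$ between the appearance of the photon surface and that of the event horizon at the center. They found that it tends to $(9\sqrt6-8)M/6$ as the initial radius grows at fixed mass $M$. For inhomogeneous dust they gave numerical examples in the marginally bound Lema\^{\i}tre-Tolman-Bondi (LTB) model.

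Later work has gone in two directions. The first concerns the photon surface itself. Giamb\`o and Lucamarini~\cite{GL1,GL2} studied the continuation for marginally bound and for general LTB data. In their setting it is unique, and null, exactly when the central singularity is covered. A different notion of dynamical photon sphere is studied in~\cite{DRR}. The second direction concerns time scales. In~\cite{HF1,HF2} the time that the event horizon needs to grow from the center to the surface is bounded for generalized OS stars. That is a different interval from $\Delta t$, and those stars are homogeneous. To our knowledge, no bound on $\Delta t$ has been given for inhomogeneous collapse.

Several questions therefore remain. Can inhomogeneity postpone the horizon? Which star has the longest delay? Is the delay fixed by the mass, or only limited by it? What does pressure change?

We show that for centrally condensed dust, with any binding energy profile, inhomogeneity always shortens the delay (Theorem~\ref{main}). The OS value is thus an optimal upper bound for a class of solutions with two free functions, and equality characterizes the OS model. For marginally bound collapse the only hypothesis needed is the absence of shell crossing, and the possible positive delays fill exactly the interval $(0,(9\sqrt6-8)M/6]$. In general the condition on the density cannot be dropped from the sharp comparison, but a weaker bound holds without it, and there are similar bounds for matter with pressure (Theorem~\ref{fluid}).

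The delay is an integral of the frequency shift between the center and the surface. The closest earlier estimate of this shift is due to Ortiz and Sarbach~\cite{OrS}, who studied light crossing a dust cloud. We use their transport equation for the infall velocity. Our new ingredient is a combination of frequency, velocity and binding energy that is constant along light rays in every homogeneous dust ball and monotone in centrally condensed ones.

Section~\ref{s2} defines the delay, and Section~\ref{s3} derives the monotonicity formula. Section~\ref{s4} contains the comparison theorem for dust, the explicit constants and two examples. Section~\ref{s5} treats pressure and arbitrary density profiles. We conclude in Section~\ref{s6}.

Conventions: $G=c=1$, the signature is $(-,+,\dots,+)$, and the field equations are $G_{ab}=8\pi T_{ab}$. The spacetime dimension is $d\ge4$, and we write
\begin{equation}
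\nu=\frac{d-3}{2}\,,\qquad \gamma=\frac{8\pi}{d-2}\,.
\end{equation}
Subscripts $t$ and $x$ denote partial derivatives.

\section{The definition of the time delay}\label{s2}

Consider a spherical star with metric
\begin{equation}
g=h_{AB}(y)dy^Ady^B+r^2(y)\,d\Omega_{d-2}^2\,,\qquad h_{AB}=-u_Au_B+v_Av_B\,.
\end{equation}
Here $u$ is the velocity of the matter, so that $T_{AB}u^Av^B=0$, and $v$ points outward. The density $\epsilon=T_{AB}u^Au^B$ and the radial pressure $p=T_{AB}v^Av^B$ are assumed non-negative. The tangential pressure is arbitrary. Following Misner and Sharp~\cite{MS}, set
\begin{equation}\label{UW}
U=-u(r)\,,\qquad W=v(r)\,,\qquad \mu=1-W^2+U^2=\frac{2m}{r^{d-3}}\,.
\end{equation}
Thus $U$ is the infall velocity, and $m$ is the mass function up to a constant factor that equals $1$ for $d=4$. We assume $W>0$, and $m>0$ away from the center. At a regular center $W=1$ and $U=0$.

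The star is joined without a surface layer to a Schwarzschild exterior, whose horizon radius is $r_h$ and whose photon sphere has radius $r_p=(\nu+1)^{1/(2\nu)}r_h$. For $d=4$ these are $2M$ and $3M$. If $R$ is the radius of the surface, then on the surface
\begin{equation}\label{surface}
W^2-U^2=F(R)\equiv1-(r_h/R)^{d-3}\,.
\end{equation}
We suppose that $R$ decreases monotonically from $r_p$ to $r_h$ during an interval of surface proper time $\tau$, of finite length $\Delta\tau$.

\begin{dn}
Inside the star, the photon surface is the outgoing spherical null hypersurface that meets the surface at the beginning of this interval, where $R=r_p$. The event horizon is the one that meets the surface at its end, where $R=r_h$.
\end{dn}

\begin{dn}
Suppose the photon surface starts at a regular point of the center, at central proper time $t_s$. An outgoing radial light ray is called admissible if it starts at the regular center at a time $t\ge t_s$ and reaches the surface at $R>r_h$. The delay $\Delta t$ is the length of the interval of central proper time in which admissible rays are emitted.
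\end{dn}

Three remarks explain these definitions.

(i). This is the photon surface of~\cite{CS}. The boundary condition used there makes it tangent to the outgoing null direction at $R=r_p$, and it then stays null~\cite{GL1}.

(ii). If the event horizon starts at the regular center at time $t_e$, then $\Delta t=t_e-t_s$, as in~\cite{CS}. If a naked singularity forms at the center first, the central clock stops at that moment. If even the photon surface starts at the singularity, there is no delay to estimate.

(iii). Let $\phi$ be the function that is constant on outgoing rays and equals the proper time at the center. Put $\ell=u+v$ and $\omega=u(\phi)$. Then $-\nabla\phi=\omega\ell$ is an affinely parametrized null geodesic field. So $\omega$ is the frequency seen by the matter, normalized to $1$ at the center. Since $d\phi=\omega\,d\tau$ on the surface,
\begin{equation}\label{delay}
\Delta t=\int\omega\,d\tau=\int\omega\,\frac{dR}{U}\,,
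\end{equation}
where the integral covers the part of $r_h<R\le r_p$ reached by admissible rays.

\section{A monotonicity formula in dynamical spacetimes}\label{s3}

Let $D_A$ be the covariant derivative of $h_{AB}$. Define the acceleration $a$ and the radial contraction rate $\beta$ by
\begin{equation}
D_uu=av\,,\qquad D_uv=au\,,\qquad D_vu=-\beta v\,,\qquad D_vv=-\beta u\,.
\end{equation}
The $AB$ components of the Einstein equations are
\begin{equation}
D_AD_Br=\frac{\nu\mu}{r}h_{AB}-\gamma r\big(T_{AB}-h_{AB}T^C{}_C\big)\,.
\end{equation}
Their projections on $u$ and $v$ read
\begin{equation}\label{frame}
u(U)=\frac{\nu\mu}{r}+\gamma rp-aW\,,\quad u(W)=-aU\,,\quad v(U)=\beta W\,,\quad v(W)=\beta U+\frac{\nu\mu}{r}-\gamma r\epsilon\,.
\end{equation}
In particular $v(m)=\gamma\epsilon r^{d-2}W$. Since $D_\ell\ell=(a-\beta)\ell$, along an outgoing ray we have
\begin{equation}\label{ray}
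\ell(\ln\omega)=\beta-a\,,\qquad
\ell(U)=(\beta-a)W+\frac{\nu\mu}{r}+\gamma rp\,,\qquad
\ell(W)=(\beta-a)U+\frac{\nu\mu}{r}-\gamma r\epsilon\,.
\end{equation}
For $d=4$ the middle equation is eq.~(26) of~\cite{OrS}. Eqs.~(\ref{ray}) contain the focusing equation $\ell[\omega(W-U)]=-\gamma r\omega(\epsilon+p)\le0$. By eq.~(\ref{surface}), $W-U>0$ on the surface when $R>r_h$. Hence
\begin{equation}\label{untrapped}
W-U>0
\end{equation}
on the whole of every outgoing ray that reaches the surface at $R>r_h$.

We measure inhomogeneity by
\begin{equation}
X=U-r\beta\,,\qquad Y=1-\frac{\epsilon}{\bar\epsilon}\,,\qquad\text{where}\quad \bar\epsilon=\frac{(d-1)m}{\gamma r^{d-1}}=\frac{(\nu+1)\mu}{\gamma r^2}
\end{equation}
is the mean density inside the sphere. By eqs.~(\ref{frame}),
\begin{equation}\label{gradients}
v(U/r)=-WX/r^2\,,\qquad v(\ln\bar\epsilon)=-(d-1)WY/r\,.
\end{equation}

Next write $W=\cos\chi$ and define
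\begin{equation}\label{b}
C(W)=\cos\nu\chi\,,\qquad S(W)=\frac{\sin\nu\chi}{\sin\chi}\,,\qquad b(W,U)=C(W)+U\,S(W)\,.
\end{equation}
For $W>1$ the trigonometric functions are replaced by hyperbolic ones. The functions $C$ and $S$ are analytic for all $W>0$, including $W=1$. With a prime for $d/dW$, they satisfy
\begin{equation}\label{CS}
C'=\nu S\,,\qquad (1-W^2)S'=WS-\nu C\,.
\end{equation}

\begin{prop}
Along every outgoing radial ray, the quantity $Q=b\,\omega^{-\nu}$ obeys
\begin{equation}\label{mono}
r\omega^\nu\ell(Q)=\mu\Big[(\nu+1)(\nu S+US')Y-S'(X+ra)\Big]+\gamma r^2Sp\,.
\end{equation}
\end{prop}

\pf Put $\tilde X=X+ra$. Using $U^2-\mu=W^2-1$, eqs.~(\ref{ray}) become
\begin{eqnarray}
r\ell(\ln\omega)&=&U-\tilde X\,,\nonumber\\
r\ell(U)&=&UW+\nu\mu-W\tilde X+\gamma r^2p\,,\nonumber\\
r\ell(W)&=&W^2-1-U\tilde X+(\nu+1)\mu Y\,.
\end{eqnarray}
Insert these in $\ell(b)=(\nu S+US')\ell(W)+S\,\ell(U)$. By eqs.~(\ref{CS}), the terms of $r\ell(b)$ without $\tilde X$, $Y$ or $p$ add up to
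$$(\nu S+US')(W^2-1)+S(UW+\nu\mu)=\nu SU^2+\nu UC=\nu Ub\,.$$
The coefficient of $-\tilde X$ is
$$\nu SU+U^2S'+WS=\nu b+\mu S'\,.$$
Subtracting $\nu b\,r\ell(\ln\omega)=\nu b(U-\tilde X)$ gives eq.~(\ref{mono}).\epf

We record three consequences.

(i). $Q=1$ at the center. If the right-hand side of eq.~(\ref{mono}) is non-negative along a ray from the center, then on that ray
\begin{equation}\label{blue}
b>0\,,\qquad \omega\le b^{1/\nu}\,.
\end{equation}
For homogeneous dust $X=Y=a=p=0$, so $\omega=b^{1/\nu}$. Thus $b^{1/\nu}$ is the frequency shift in the Friedmann model with the same local values of $W$ and $U$.

(ii). For $d=4$ we have $S=[2(1+W)]^{-1/2}$ and $C=(1+W)S$. Therefore
\begin{equation}\label{B}
B\equiv b^2=\frac{(1+W+U)^2}{2(1+W)}=W+U+\frac{\mu}{2(1+W)}\,,
\end{equation}
and
\begin{equation}\label{mono4}
r\sqrt\omega\,\ell(Q)=S\left\{\frac{\mu}{2(1+W)}\Big[X+ra+\frac32(1+W-U)Y\Big]+4\pi r^2p\right\}.
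\end{equation}

(iii). For $d=5$ we have $S=1$ and $b=W+U$, and
\begin{equation}\label{mono5}
r\omega\,\ell(Q)=2\mu Y+\gamma r^2p\,.
\end{equation}

\section{Dust collapse}\label{s4}

\subsection{The comparison theorem in the LTB model}

For dust, $p=a=0$. In comoving coordinates the metric is
\begin{equation}
ds^2=-dt^2+\frac{r_x^2}{W(x)^2}dx^2+r^2d\Omega_{d-2}^2\,,\qquad r_t^2=W(x)^2-1+\frac{2m(x)}{r^{d-3}}\,,
\end{equation}
with $0\le x\le x_b$. A shell is bound, marginally bound or unbound according as $W<1$, $W=1$ or $W>1$. All three types may occur in the same ball. The constant $W_b=W(x_b)$ is the energy per unit rest mass of the surface. Eq.~(\ref{surface}) at $R=r_p$ shows that $W_b^2\ge\nu/(\nu+1)$.

Let regular data be given at a time $t_i\le t_s$. We use the following hypotheses.
\begin{itemize}
\item[(D1)] Each shell reaches $r=0$ at a finite time $t_0(x)$, and there is no shell crossing: $r_x>0$ for $t_i\le t<t_0(x)$.
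\item[(D2)] At $t=t_i$ the mean density $\bar\epsilon$ is a non-increasing function of $x$.
\item[(D3)] At $t=t_i$ no shell is expanding: $U\ge0$.
\end{itemize}
Condition (D2) holds in particular if the initial density is non-increasing. Condition (D3) is preserved in time, since $U_t=\nu\mu/r$.

\begin{thm}\label{main}
Assume (D1) and (D2). If $d\ge6$, assume also (D3). Then every admissible ray satisfies $\omega\le b^{1/\nu}$, and
\begin{equation}\label{comparison}
\Delta t\le\DOS(W_b)\equiv\int_{r_h}^{r_p}b(W_b,U)^{1/\nu}\,\frac{dR}{U}\,,\qquad U=\sqrt{W_b^2-F(R)}\,.
\end{equation}
Equality holds if and only if the ball is homogeneous.
\end{thm}

The hypotheses do not fix the sign of $X$, so the work lies in showing that the $Y$ term of eq.~(\ref{mono}) dominates. For $d=4$ we use the future of each shell, and for $d\ge6$ its past. The proof occupies the next three subsections.

\subsection{Evolution of the density gradient}

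Fix a shell $x>0$ and define
\begin{equation}
\sigma=-\frac{\partial_x\ln\bar\epsilon}{d-1}=\frac{r_x}{r}-\frac{m_x}{(d-1)m}\,,\qquad H=\frac{r_t}{r}=-\frac Ur\,,\qquad \lambda=\frac{\sqrt\mu}{r}\,.
\end{equation}
Since $\sigma_t=H_x$ and $v=(W/r_x)\partial_x$, eqs.~(\ref{gradients}) give
\begin{equation}\label{XYsigma}
Y=\frac{r}{r_x}\,\sigma\,,\qquad X=\frac{r^2}{r_x}\,\sigma_t\,.
\end{equation}
The equation of motion is $H_t+H^2=-\nu\lambda^2$, and $\lambda^2$ is a constant multiple of $\bar\epsilon$. Differentiating in $x$, we obtain
\begin{equation}\label{ode}
\sigma_{tt}+2H\sigma_t=2\nu(\nu+1)\lambda^2\sigma\,,\qquad\text{that is,}\qquad (r^2\sigma_t)_t=2\nu(\nu+1)\mu\sigma\,.
\end{equation}
Differentiating in $t$ instead shows that $H$ solves the same linear equation.

The first lemma says that (D2) persists. The evolution of such profiles in four dimensions is discussed in detail in~\cite{Sussman}; we give a short proof of what we need.

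\begin{lem}\label{L1}
Under (D1) and (D2), $\sigma\ge0$ on $[t_i,t_0)$. On each shell, either $\sigma\equiv0$ or $\sigma>0$ on $(t_i,t_0)$.
\end{lem}

\pf By the second form of eq.~(\ref{ode}), a solution that is negative and has negative derivative at some time keeps both properties afterwards. Suppose $\sigma$ takes a negative value. Since $\sigma(t_i)\ge0$, there is a time at which $\sigma<0$ and $\sigma_t<0$. For small $\delta>0$ the solution $\sigma-\delta H$ has the same two properties at that time. Hence $\sigma<\delta H\to-\infty$ as $t\to t_0$. But $r_x>0$ bounds $\sigma$ below by the constant $-m_x/[(d-1)m]$, a contradiction.

A zero of $\sigma$ in $(t_i,t_0)$ is therefore a double zero, and it forces $\sigma\equiv0$.\epf

\begin{lem}\label{L2}
Let $d=4$. On a shell that collapses at $t_0$, every non-negative solution of eq.~(\ref{ode}) on $[t_i,t_0)$ satisfies $\sigma_t+\frac32\lambda\sigma\ge0$.
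\end{lem}

\pf We have $H\le\lambda$. This is clear while the shell contracts. A shell that expands and later collapses has $W<1$, and so $U^2<\mu$.

Put $Z=\sigma_t+\frac32\lambda\sigma$. From eq.~(\ref{ode}) and $\lambda_t=-\frac32H\lambda$,
\begin{equation}
(r^2Z)_t=\frac32\lambda\,r^2Z-\frac34r^2\lambda(\lambda-H)\sigma\le\frac32\lambda\,r^2Z\,.
\end{equation}
If $r^2Z=-\delta<0$ at some time, then $r^2Z\le-\delta$ afterwards, and so $\sigma_t\le-\delta/r^2$. Near the singularity $r$ behaves as $(t_0-t)^{2/3}$, so $\int^{t_0}dt/r^2$ diverges. Then $\sigma$ becomes negative, a contradiction.\epf

\subsection{An estimate in six and more dimensions}

For dust, the right-hand side of eq.~(\ref{mono}) is $\mu J$, where
\begin{equation}
J=\nu(\nu+1)SY-S'\big[X-(\nu+1)UY\big]\,.
\end{equation}

\begin{lem}\label{L3}
Let $d\ge6$ and assume (D1)--(D3). At every point with $x>0$ on an admissible ray, $S>0$ and $J\ge0$. Moreover $J=0$ only if $Y=0$.
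\end{lem}

\pf Let the point have time $t_1$ and radius $r_1$. Along the ray, $dr/dt=W-U\le\sqrt{W^2-U^2}\le1$. Hence
\begin{equation}\label{lookback}
t_1-t_i\ge r_1\,.
\end{equation}
Set $K=\nu(\nu+1)\max(0,1-W^2)$ on the shell through the point.

{\it Step 1: a bound on $X$.} We claim that
\begin{equation}\label{step1}
X-(\nu+1)UY\le(1+K/3)\,Y\,.
\end{equation}
This is trivial if $\sigma\equiv0$. Otherwise $\sigma>0$, and eq.~(\ref{ode}) shows that $y=\sigma_t/\sigma+(\nu+1)H$ satisfies
\begin{equation}
y_t=-y^2+2\nu Hy+\nu(\nu+1)\frac{1-W^2}{r^2}\,.
\end{equation}
On $(t_1-r_1,t_1]$ we have $H\le0$ and $r\ge r_1$. So $y_t\le-y^2+K/r_1^2$ wherever $y>0$. For $t'$ in this interval, the corresponding equality has the positive solution
$$\frac{\sqrt K}{r_1}\coth\frac{\sqrt K(t-t')}{r_1}\,,$$
read as $1/(t-t')$ if $K=0$. This solution is infinite at $t'$, so it stays above $y$. Letting $t'\to t_1-r_1$ gives
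$$r_1y(t_1)\le\sqrt K\coth\sqrt K\le1+K/3\,.$$
By eqs.~(\ref{XYsigma}), this is eq.~(\ref{step1}).

The lemma now follows if we show that
\begin{equation}\label{need}
S>0\,,\qquad 0\le(1+K/3)\,S'/S<\nu(\nu+1)\,.
\end{equation}

{\it Step 2: $W\ge1$.} Here $K=0$, $W=\cosh\chi$ and $S>0$. The function $z\coth z$ is increasing and lies between $1$ and $1+z^2/3$. Since $\nu>1$,
$$0\le\frac{S'}{S}=\frac{\nu\chi\coth\nu\chi-\chi\coth\chi}{\chi\sinh\chi}\le\frac{\nu^2}{3}\,.$$
The case $W=1$ follows by continuity.

{\it Step 3: $W<1$.} Here $W=\cos\chi$ with $0<\chi<\pi/2$. We first bound $\chi$. From its maximal radius $r_*$, the shell moves according to
$$r=r_*\cos^{1/\nu}\theta\,,\qquad U=\sin\chi\tan\theta\,,\qquad dt=\frac{r\,d\theta}{\nu\sin\chi}\,.$$
By eq.~(\ref{untrapped}), $\theta<\pi/2-\chi$ at $t_1$, so $r_1>r_*\sin^{1/\nu}\chi$. By (D3), $\theta\ge0$ at $t_i$, so $t_1-t_i<r_*(\pi/2-\chi)/(\nu\sin\chi)$. Eq.~(\ref{lookback}) then gives
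\begin{equation}\label{f}
f(\chi)\equiv\nu\sin^{1+1/\nu}\chi+\chi<\frac\pi2\,.
\end{equation}
The function $f$ is increasing. For $\nu\ge3/2$ we have $f(\pi/4)\ge\frac32\,2^{-5/6}+\pi/4>\pi/2$. Thus $\chi<\pi/4$.

Suppose that $\chi\ge\chi_1\equiv7/(4\nu)$. Then $\chi_1<\pi/4$. Put $s=\sin\chi_1$, and use $s^{1/\nu}\ge1+\nu^{-1}\ln s$ and $\nu s\ge\frac74(1-\chi_1^2/6)$. This gives
$$f(\chi_1)\ge\frac74+s\ln s+\chi_1\Big(1-\frac{7\chi_1}{24}\Big)\ge\frac74+s\ln s+0.77s\ge\frac74-e^{-1.77}>1.579\,,$$
which contradicts eq.~(\ref{f}). Therefore $z=\nu\chi<7/4$, and in particular $S>0$.

On $(0,\pi)$ the function $z\cot z$ decreases and $(1-z\cot z)/z^2$ increases. The latter is below $0.431$ at $z=7/4$. Also $\chi/\sin\chi<1.111$. Hence
$$0\le\frac{S'}{S}=\frac{\chi\cot\chi-z\cot z}{\chi\sin\chi}\le0.431\times1.111\,\nu^2\,.$$
Finally,
$$1+\frac K3\le\Big(1+\frac1\nu\Big)\Big(1+\frac{z^2}{3}\Big)\le2.021\Big(1+\frac1\nu\Big)\,.$$
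The product of these two bounds is less than $0.97\,\nu(\nu+1)$. This proves eq.~(\ref{need}).\epf

\subsection{Proof of the comparison theorem}

Consider a point with $x>0$ on an admissible ray. By Lemma~\ref{L1}, $Y\ge0$. We claim that $\ell(Q)\ge0$, with equality only if $Y=0$.

For $d=5$ this is eq.~(\ref{mono5}), and for $d\ge6$ it is Lemma~\ref{L3}. For $d=4$, Lemma~\ref{L2} and eqs.~(\ref{XYsigma}) give $X\ge-\frac32\sqrt\mu\,Y$. So
\begin{equation}\label{pos4}
X+\frac32(1+W-U)Y\ge\frac32\big(1+W-U-\sqrt\mu\big)Y\,.
\end{equation}
By eq.~(\ref{untrapped}),
\begin{equation}\label{mubound}
\mu=1+(W-U)^2-2W(W-U)<(1+W-U)^2\,.
\end{equation}
The claim now follows from eq.~(\ref{mono4}).

Thus eq.~(\ref{blue}) holds on every admissible ray. In particular $b>0$ on the surface at $R=r_p$. As $S(W_b)>0$ and $U$ grows, $b$ stays positive down to $R=r_h$. Eq.~(\ref{delay}) then gives eq.~(\ref{comparison}).

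If equality holds, then $Q=1$ at the surface on some admissible ray, and so $Y=0$ all along that ray. The ray crosses every shell $x>0$ after $t_i$, so $\sigma\equiv0$ by Lemma~\ref{L1}. Hence $r/m^{1/(d-1)}$ depends on $t$ alone, which means that the ball is homogeneous.

Conversely, in a homogeneous ball $Q\equiv1$. All shells collapse simultaneously, so every ray between the photon surface and the event horizon starts at the regular center. Equality follows.\epf

Condition (D2) is a consequence of (D1) in the two situations considered in~\cite{CS}. For marginally bound collapse $\sigma=-H\,dt_0/dx$, which is bounded below only if $dt_0/dx\ge0$. For a ball at rest at $t_i$ we have $\sigma_t(t_i)=0$. A negative $\sigma(t_i)$ would then make both $\sigma$ and $\sigma_t$ negative, which the proof of Lemma~\ref{L1} excludes.

\subsection{The optimal constants}

\begin{cor}\label{constants}
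Assume (D1) and (D2). In four dimensions,
\begin{equation}\label{426}
\Delta t\le\Big(2+\frac{3\sqrt6}{4}\arccos\frac13\Big)M\approx4.2614\,M\,.
\end{equation}
If in addition $W_b\ge1$, then
\begin{equation}\label{234}
\Delta t\le\frac{9\sqrt6-8}{6}\,M\approx2.3409\,M\,.
\end{equation}
In five dimensions, $\Delta t\le\sqrt2\,r_h$. Each bound is attained, and only by a homogeneous ball, with $W_b^2=1/3$, $1$ and $1/2$ respectively.
\end{cor}

\pf For $d=4$, eq.~(\ref{B}) gives
\begin{equation}\label{DOS4}
\DOS(W)=M+\int_{2M}^{3M}\Big[W+\frac{M}{(1+W)R}\Big]\frac{dR}{\sqrt{W^2-F}}\,.
\end{equation}
Since $F>0$, both terms of the integrand decrease strictly with $W$. It remains to evaluate the integral at $W=1$ and at the smallest allowed value $W=1/\sqrt3$.

At $W=1$ the two terms contribute $(\sqrt6-4/3)M$ and $(\sqrt6/2-1)M$, which gives eq.~(\ref{234}). At $W=1/\sqrt3$, put $R=\frac32M(1+\cos\eta)$ with $0\le\eta\le\eta_1=\arccos\frac13$. Then $|dR|/U=\sqrt{3/2}\,R\,d\eta$, and
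$$\DOS=M+\sqrt{\frac32}\left[\frac{\sqrt3}{2}(\eta_1+\sin\eta_1)+\frac{3-\sqrt3}{2}\,\eta_1\right]M=\Big(2+\frac{3\sqrt6}{4}\eta_1\Big)M\,.$$

For $d=5$, $\DOS=\int(1+W/U)dR$ also decreases with $W$. At the smallest value $W^2=1/2$ it equals $(\sqrt2-1)r_h+r_h$.

The homogeneous balls in question do have a photon surface that starts at the regular center. For $W_b=1$ the conformal time extends to $-\infty$. For $W_b=\cos\chi$, light needs conformal time $\chi<\pi/2$ to cross the ball, while the expanding phase alone lasts $\pi/(2\nu)\ge\pi/2$.\epf

The number in eq.~(\ref{234}) is the limit found in~\cite{CS} for large OS balls. For contracting dust, the same bounds apply away from the center.

\begin{cor}
Let $d=4$ and assume (D1)--(D3). Then every dust particle spends a proper time of at most $\DOS(W_b)$ between the photon surface and the event horizon.
\end{cor}

\pf Let $P$ be an event between the two hypersurfaces, with time $t$ and radius $r>0$. Eq.~(\ref{lookback}), whose derivation holds in any dimension, is true where the shell of $P$ crosses the photon surface. It remains true at $P$ because the shell contracts. At time $t-s$, with $0\le s\le r$, the shell had radius at most $r+Us$. Integrating $U_t=m/r^2$ gives
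$$U\ge\int_0^r\frac{m\,ds}{(r+Us)^2}=\frac{\mu}{2(1+U)}\,.$$
This says $(1+U)^2+W^2\ge2$, so $B(P)\ge1$ by eq.~(\ref{B}).

Let the outgoing ray from $P$ meet the surface at $P'$. Eqs.~(\ref{pos4}) and (\ref{mubound}) hold on this segment, so $Q$ is non-decreasing on it. The ratio of corresponding proper time intervals is therefore
$$\frac{d\tau_P}{d\tau_{P'}}=\frac{\omega(P')}{\omega(P)}\le\frac{B(P')}{B(P)}\le B(P')\,.$$
Integration along the surface completes the proof.\epf

\subsection{Two examples in four dimensions}

\subsubsection{Every shorter delay occurs}

Take the self-similar marginally bound family of Eardley and Smarr~\cite{ES}, which was treated numerically in~\cite{CS}:
\begin{equation}
m=Mx^3\,,\qquad r=(9m/2)^{1/3}(\zeta m-t)^{2/3}\,,\qquad 0\le x\le1\,,\quad\zeta\ge0\,.
\end{equation}
It satisfies (D1)--(D3). We have $U^2=2m/r$ and $\partial\ln r/\partial\ln m=(2+3\zeta U^3)/6$. Along an outgoing ray, eqs.~(\ref{ray}) then give
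\begin{equation}
\frac{dU}{d\ln m}=\frac{U}{12}\big[4+2U-3\zeta U^3(1-U)\big]\,,\qquad \frac{d\ln\omega}{d\ln m}=\frac U{12}\big(4-3\zeta U^3\big)\,.
\end{equation}
The square bracket is positive on $[0,1]$ exactly when $\zeta<\zeta_c=(26+15\sqrt3)/3$, the known threshold for a naked singularity. In this range, every ray with $U\le1$ at the surface has $U\propto m^{1/3}$ asymptotically as $m\to0$. So it starts at the regular center, and
\begin{equation}
\ln\omega=\int_0^U\frac{4-3\zeta s^3}{4+2s-3\zeta s^3(1-s)}\,ds\,.
\end{equation}

The $\zeta$ derivative of the integrand is $-18s^4$ divided by the square of the denominator. Hence $\Delta t$ is continuous and strictly decreasing in $\zeta$. At $\zeta=\zeta_c$ the denominator has a double zero at $s=\sqrt3-1$, where the numerator is negative. On the relevant part of the surface $U\ge\sqrt{2/3}>\sqrt3-1$. By monotone convergence, $\omega\to0$ there and $\Delta t\to0$ as $\zeta\to\zeta_c$.

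So $\Delta t$ takes every value in $(0,(9\sqrt6-8)M/6]$ for stars that all form black holes and all have the same mass and the same surface motion.

\subsubsection{The density condition is needed}

Let $m=Mx^3$, $0\le x\le1$, and $r=xA(t,e(x))$, where
\begin{equation}
-t=\int_0^A\frac{dA'}{\sqrt{2M/A'+e}}\,,\qquad e(x)=\delta(1-x^2)\,,\quad\delta>0\,.
\end{equation}
Then $W^2=1+x^2e$, so $W_b=1$, and all shells collapse at $t=0$. Differentiating the integral gives $0<\partial_eA\le A^2/(4M)$. Hence for $x>0$,
$$-\frac{\delta xA}{2M}\le\sigma<0\,,\qquad \frac{r_x}{r}=\frac1x+\sigma\,.$$
Fix $t_i$ earlier than the birth of the photon surface at $\delta=0$. For small $\delta$, (D1) and (D3) hold and $t_s>t_i$. All rays between the photon surface and the event horizon start at the regular center.

Lemma~\ref{L2} applies to $-\sigma$ and reverses the inequality (\ref{pos4}). So $Q$ decreases strictly along these rays, and $\Delta t>\DOS(1)$. Condition (D2) therefore cannot be removed from Theorem~\ref{main}.

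\section{Pressure and arbitrary density profiles}\label{s5}

We return to the general matter of Section~\ref{s2}, with $d=4$. Pressure can hold the surface between $2M$ and $3M$ for a long time, so the bounds now involve $\Delta\tau$. The hypotheses are needed only on the admissible rays. Nothing is assumed inside the black hole.

\begin{thm}\label{fluid}
(a) Suppose that $\bar\epsilon$ and $U/r$ do not increase in the direction $v$, and that $a\ge0$. For a perfect fluid the last condition says that the pressure does not increase outward. Then
\begin{equation}\label{fluida}
\Delta t\le\int B\,d\tau\le2M+\frac{3+\sqrt3}{6}\,\Delta\tau\,.
\end{equation}
The first inequality is an equality for homogeneous dust, and the term $2M$ cannot be reduced.

(b) Suppose instead only that $U\ge0$, and put $L=[\sqrt3+\ln(2+\sqrt3)]M$. Then
\begin{equation}\label{fluidb}
\Delta t\le\Delta\tau+2L<\Delta\tau+6.1M\,.
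\end{equation}
If the surface falls freely, as it does for dust with any density profile, then
\begin{equation}\label{861}
\Delta t\le L+\frac{5\pi}{2\sqrt2}\,M<8.61M\,.
\end{equation}
\end{thm}

\pf (a) By eqs.~(\ref{gradients}), $X\ge0$ and $Y\ge0$. Every term of eq.~(\ref{mono4}) is non-negative, so $\omega\le B$. On the surface $W-U\le\sqrt F\le W$ and $F\le1/3$. Hence
$$B-2U=W-U+\frac{1-F}{2(1+W)}\le\frac{1+\sqrt F}{2}\le\frac{3+\sqrt3}{6}\,.$$
Together with $\int U\,d\tau=M$, this gives eq.~(\ref{fluida}). For OS balls with $W_b\to\infty$ we have $\Delta\tau\to0$, while $\Delta t\to2M$ by eq.~(\ref{DOS4}).

(b) Eqs.~(\ref{ray}) and (\ref{untrapped}) give
\begin{equation}
\ell\left[\ln\Big(\omega^2\,\frac{W-U}{W+U}\Big)\right]=-\frac{\mu}{r(W+U)}-\frac{8\pi r\,(U\epsilon+Wp)}{W^2-U^2}\le0\,.
\end{equation}
The argument of the logarithm is $1$ at the center. So on the surface
$$\omega\le\frac{W+U}{\sqrt F}\le1+\frac{2U}{\sqrt F}\,.$$
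Since $\int_{2M}^{3M}dR/\sqrt F=L$, eq.~(\ref{fluidb}) follows.

For a freely falling surface, $W$ is a constant with $W^2\ge1/3$. Then $W/U\le(1-3F)^{-1/2}$, and
$$\Delta t\le L+\int_{2M}^{3M}\frac{dR}{\sqrt{F(1-3F)}}=L+\int_{2M}^{3M}\frac{R\,dR}{\sqrt{2(R-2M)(3M-R)}}=L+\frac{5\pi}{2\sqrt2}M\,.$$
\epf

\section{Conclusion and discussion}\label{s6}

We have shown that homogeneous collapse has the longest delay between the photon surface and the event horizon among centrally condensed dust balls without shell crossing. The short delay that Cao and Song found in the OS model therefore holds throughout this class, whatever the size of the ball and its profiles of density and binding energy. For $10^9$ solar masses, eq.~(\ref{426}) allows less than six hours of proper time at the center. The mass limits the delay but does not determine it: near the threshold of naked singularity formation, the delay is arbitrarily short.

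The underlying estimate $\omega\le b^{1/\nu}$ is also a sharp bound on the blueshift from the center. For contracting dust in four dimensions with $W$ non-increasing outward, eq.~(38) of~\cite{OrS} gives $\omega\le e^{U/W}$. Where both estimates apply, ours is stronger. In the marginally bound case it replaces $e^U$ by the optimal $(1+U/2)^2$.

Some questions remain open. We do not expect the constants in eqs.~(\ref{fluidb}) and (\ref{861}) to be optimal, and we do not know the best bound for dust without (D2). For fluids, the conditions of Theorem~\ref{fluid} are assumed along the light rays, and it would be useful to derive them from initial data and an equation of state. A cosmological constant would require a different comparison function. Beyond spherical symmetry, even the definition of the delay has still to be found.

\end{document}
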